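\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[breaklinks]{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\hf}{\tfrac12}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Rigidity of the Riemann hypothesis]{Koshliakov zeta functions and the rigidity of the Riemann hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamburger's theorem characterizes the Riemann zeta function by its functional equation. We show that the Riemann hypothesis can take the place of the functional equation: if $0<\mu_1<\mu_2<\cdots$, if $\mu_n-n$ converges, and if $\sum\mu_n^{-s}$ has no zeros to the right of the critical line, then this series is $\zeta(s)$ or $(2^s-1)\zeta(s)$. This comes from a rigidity theorem valid in every degree $d$. A general Dirichlet series whose summatory function is within $O(x^{\theta})$ of that of an $L$-function, where $\theta<(d-1)/(2d)$, either is that $L$-function or has $\gg T$ zeros off the critical line up to height $T$. For the Koshliakov zeta functions we go further and prove, for every $p>0$, a Gaussian limit law just to the right of the critical line. We deduce that a positive proportion of the zeros of $\zeta_p(s)$ lie off the line, and that Koshliakov's function $\Xi_p(t)$ has a positive proportion of real zeros and a positive proportion of non-real zeros.
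\end{abstract}
\maketitle
\tableofcontents

\section{A question left open by Hamburger's theorem}

In 1921, Hamburger \cite{ham} proved that an ordinary Dirichlet series which has the analytic behaviour of $\zeta(s)$ and satisfies Riemann's functional equation is a constant multiple of $\zeta(s)$. This was the first converse theorem; the subject which grew out of it is surveyed in \cite{perelli}. Bochner and Chandrasekharan \cite{bc}, Kahane and Mandelbrojt \cite{km} and Burnol \cite{burnol} went on to study series $\sum a_n\mu_n^{-s}$ with real frequencies $\mu_n$. In all of this work the functional equation is a hypothesis.

The other famous property of $\zeta(s)$, the conjectured position of its zeros, makes sense for many more series. Move each positive integer $n$ to a real number $\mu_n$ in such a way that $\mu_n-n$ tends to a limit. The series $F(s)=\sum\mu_n^{-s}$ still continues to $\Re s>0$, with a simple pole at $s=1$. Such series are common in analysis. They are formed from the zeros of Bessel functions, from the eigenvalues of Sturm--Liouville problems \cite{dikii} and, with weights, from the problem of heat conduction studied by Koshliakov \cite{kosh}. Can any of them satisfy the Riemann hypothesis?

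The usual way of finding zeros off the critical line goes back to Bohr. One treats the numbers $\mu_n^{it}$ as independent variables, as far as the multiplicative relations among the $\mu_n$ permit. For an arbitrary sequence these relations are unknown, and there may be a great many of them. For instance, every $\mu_n$ could have the form $2^a3^b$ with $a,b\in\mathbb Z$.

In this paper we answer the question without any knowledge of these relations. The only possible sequences are $\mu_n=n$ and $\mu_n=n-\hf$. The idea is easiest to describe when $\mu_n-n\to0$. If $F$ has no zeros to the right of the critical line, then it dominates its own reflection in that line. At great heights the reflection no longer feels the perturbation, and is close to $\zeta(s)$. Almost periodicity then gives $|\zeta(s)|\le|F(s)|$ throughout $\Re s>\hf$. But $\zeta/F$ takes the value $1$ at $s=1$, so $F=\zeta$ by the maximum principle. The method extends to $L$-functions of every degree.

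\section{Koshliakov zeta functions and earlier work}\label{earlier}

Let $p>0$, and let $\lambda_1<\lambda_2<\cdots$ be the positive roots of $p\sin(\pi\lambda)+\lambda\cos(\pi\lambda)=0$. Koshliakov's zeta functions are
\begin{equation}\label{zp}
\zeta_p(s)=\sum_{j=1}^{\infty}\frac{p^2+\lambda_j^2}{p\left(p+\frac1\pi\right)+\lambda_j^2}\,\lambda_j^{-s},\qquad
\eta_p(s)=\chi(s)\zeta_p(1-s),
\end{equation}
where $\chi(s)=\zeta(s)/\zeta(1-s)$. Both are meromorphic in $\mathbb C$. The function $\zeta_p(s)$ tends to $\zeta(s)$ as $p\to\infty$ and to $(2^s-1)\zeta(s)$ as $p\to0$. The average $\omega_p=\hf(\zeta_p+\eta_p)$ satisfies Riemann's functional equation, and one puts
\begin{equation*}
\xi_p(s)=\hf s(s-1)\pi^{-s/2}\Gamma(s/2)\omega_p(s),\qquad \Xi_p(t)=\xi_p(\hf+it).
\end{equation*}
Koshliakov's memoir \cite{kosh} was brought back to attention by Dixit and Gupta \cite{dg}, whose second concluding problem asks about the non-trivial zeros of $\zeta_p$ and $\eta_p$. The later papers \cite{ry} and \cite{gk} deal with identities and special values. We know of no published result on the non-trivial zeros.

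For other series without an Euler product, zeros off the line were found by Davenport and Heilbronn \cite{dh}, Cassels \cite{cassels}, Kaczorowski and Kulas \cite{kk}, Saias and Weingartner \cite{sw}, and Booker and Thorne \cite{bt}. Hybrid universality treats perturbations by a Dirichlet series which converges absolutely in $\Re s>\hf$; see \cite{np}. Where these methods apply, they give zeros at a fixed distance from the line, which is more than our general theorem asserts. All of them depend on the arithmetic of the frequencies. On the other hand, Gauthier and Xarles \cite{gx} showed that there is no rigidity among general meromorphic functions: some perturbations of an $L$-function satisfy the Riemann hypothesis and others violate it.

Several of our ingredients are classical. That a function without zeros in a half-plane dominates its reflection is the principle behind the Hermite--Biehler theorem \cite[Chapter VII]{levin}. The convex means we use are versions of the Jensen function \cite{jt}. Majorants of $L$-functions were studied through almost periodicity by Kaczorowski and Perelli \cite{kp}, who assume the majorization; here it is deduced from the position of the zeros. For $\zeta_p$ itself we combine functional transcendence with a form of the Pila--Wilkie theorem \cite{pw}, as Harrison \cite{harrison} did to count additive relations among irrational powers. The limit law we find is known for Dirichlet series with independent random coefficients \cite{bdim}. Real zeros of $\Xi_p$ are detected by the method of Hardy and Littlewood \cite{hl}.

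\section{Some definitions and known results}\label{prelim}

Write $s=\s+it$. By a \emph{Dirichlet series} we mean a series
\begin{equation*}
F(s)=\sum_{n=1}^\infty a_n\mu_n^{-s},\qquad 0<\mu_1<\mu_2<\cdots,\quad\mu_n\to\infty,\quad a_1\ne0,
\end{equation*}
with complex coefficients, which converges absolutely in some half-plane. It is \emph{regular} in an open half-plane, or in $\mathbb C$, if it continues meromorphically there with finitely many poles and grows at most polynomially as $|t|\to\infty$ in closed vertical strips. Its zeros $\beta+i\gamma$ are counted with multiplicity, and we put
\begin{equation*}
N_F(\s,T)=\sum_{\substack{\beta>\s\\0<\gamma\le T}}1,\qquad
S_F(\s,T)=\sum_{\substack{\beta>\s\\0<\gamma\le T}}\left|\beta-\hf\right|.
\end{equation*}
Since $\beta$ is bounded above, $S_F(\s,T)\gg T$ implies that $\gg T$ of these zeros are off the critical line. Lower bounds of this kind are meant for all large $T$. Implied constants may depend on the series.

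Let $H(s)=\sum b_n\nu_n^{-s}$ be a Dirichlet series regular in $\mathbb C$. We say that $H$ \emph{satisfies a functional equation of degree $d>0$} if there are a Dirichlet series $G$, regular in $\mathbb C$, and a function $W$, holomorphic for large $t$, with the following properties. We have $|W(\hf+it)|=1$, and, uniformly in vertical strips as $t\to+\infty$,
\begin{equation}\label{fe}
|W(s)|\asymp t^{d(1/2-\s)},\qquad H^*(s)=G(s)+O(e^{-t}),
\end{equation}
where
\begin{equation*}
f^*(s):=W(s)\overline{f(1-\bar s)}.
\end{equation*}
Note that $|f^*|=|f|$ on the critical line and that $f^{**}=f$. Hence
\begin{equation}\label{fe2}
G^*(s)=H(s)+O(e^{-t/2}).
\end{equation}
Automorphic $L$-functions, and all members of the extended Selberg class of positive degree, satisfy \eqref{fe} with $G=H$. By Hurwitz's formula, $\zeta(s,a)$ with $0<a\le1$ satisfies it with $d=1$, $W=\chi$ and $G(s)=\sum e^{2\pi ina}n^{-s}$.

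Let $A(x)=\sum_{\mu_n\le x}a_n$ and $B(x)=\sum_{\nu_n\le x}b_n$. We say that $F$ is \emph{asymptotic to $H$} if, for some constant $c$, the function $\Delta(x)=A(x)-B(x)-c$ satisfies one of two conditions.
\begin{itemize}
\item[(I)] For some $\theta<\frac{d-1}{2d}$, we have $\int_1^X|\Delta(x)|^2dx\ll X^{1+2\theta}$.
\item[(II)] We have $d=1$ and $\int_1^X|\Delta(x)|^2dx=o(X)$. Moreover $B(x)=\varrho x+O(1)$ for a constant $\varrho$, and the sums of $|a_n|$ and of $|b_n|$ over the frequencies in any unit interval are bounded. In this case we put $\theta=0$.
\end{itemize}
Lemma \ref{reflect} will show that $F$ is then regular in $\s>\theta$.

We use the notation $\av{u}=T^{-1}\int_{T/8}^{2T}u\,dt$ and the following known results.

\smallskip
\noindent\textbf{Davenport--Heilbronn and Cassels} \cite{dh,cassels}. \textit{If $0<a<1$ and $a\ne\hf$, then $\zeta(s,a)$ has a zero in $\s>1$.} By almost periodicity and Rouch\'e's theorem, it then has $\gg T$ such zeros up to height $T$.

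\smallskip
\noindent\textbf{Gallagher.} The following is immediate from \cite[Lemma 1]{gallagher}. \textit{If $T\ge1$ and $0<\kappa_n\le2T$, then}
\begin{equation}\label{mv}
\Big\langle\Big|\sum_n c_n\kappa_n^{-it}\Big|^2\Big\rangle\ll\sum_{k\ge0}\Big(\sum_{k<\kappa_n\le k+1}|c_n|\Big)^2.
\end{equation}

\noindent\textbf{Ax} \cite{ax}. \textit{Let $r\geq1$, and let $v_1,\dots,v_r$ be holomorphic in a disc and linearly independent over $\mathbb Q$ modulo constants. Then $\mathbb C(v_1,\dots,v_r,e^{v_1},\dots,e^{v_r})$ has transcendence degree at least $r+1$ over $\mathbb C$.}

\smallskip
\noindent\textbf{Habegger} \cite[Theorem 2]{habegger}. \textit{Let $X\subset\mathbb R^m$ be closed and definable in a polynomially bounded o-minimal structure, such as $\mathbb R_{\mathrm{an}}$. Let $X^{\mathrm{alg}}$ be the union of its connected semi-algebraic subsets of positive dimension, and let $\e>0$. There are $C\geq1$ and $\alpha\in(0,1]$ with the following property. If $\ell\ge1/\alpha$ and $J\ge1$, then at most $CJ^\e$ rational points of height at most $J$ lie at distance less than $J^{-\ell}$ from $X$ and at distance at least $J^{-\alpha\ell}$ from $X^{\mathrm{alg}}$.} Distances are taken in the maximum norm.

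\section{New results on the zeros}\label{mr}

\subsection{A converse theorem without a functional equation}

\begin{theorem}\label{converse}
Let $0<\mu_1<\mu_2<\cdots$, suppose that $\mu_n-n$ converges, and let $F(s)=\sum\mu_n^{-s}$. Unless $F(s)$ is $\zeta(s)$ or $(2^s-1)\zeta(s)$, we have
\begin{equation*}
S_F(\hf,T)\gg T.
\end{equation*}
\end{theorem}

Thus the Riemann hypothesis is equivalent to the existence of even one such series without zeros in $\s>\hf$. Two classical families are covered at once.

\begin{corollary}\label{spectral}
\textup{(a)} Let $E_1<E_2<\cdots$ be the positive eigenvalues of $-y''+qy$ on $[0,\pi]$, where $q$ is real and integrable and the boundary conditions are separated and self-adjoint. Then $\sum E_n^{-s/2}$ has $\gg T$ zeros with $\beta>\hf$ and $0<\gamma\le T$, unless $E_n=n^2$ for all $n$ or $E_n=(n-\hf)^2$ for all $n$.

\textup{(b)} The same lower bound holds for $\sum j_{\nu,n}^{-s}$, formed with the positive zeros of the Bessel function $J_\nu$, whenever $\nu>-1$ and $\nu\ne\pm\hf$.
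\end{corollary}

Theorem \ref{converse} is derived from our main result, which requires no Euler product and no unproved hypothesis on $H$.

\begin{theorem}\label{rigid}
Let $H$ satisfy a functional equation of degree $d$, and let $F\ne H$ be a Dirichlet series asymptotic to $H$.

\textup{(a)} For every $\s_0\in(\theta,\hf)$, we have $S_F(\s_0,T)\gg T$.

\textup{(b)} Suppose in addition that either $F$ and $H$ have the same first term, or $H$ has a pole in $\s>\hf$ and $|a_1|\le|b_1|$. Then $S_F(\hf,T)\gg T$.
\end{theorem}

If the generalized Riemann hypothesis is true, the threshold in conditions (I) and (II) is sharp for $d=1$ and $d=2$. Indeed, the factor in $F(s)=(1+2^{1/2-s})H(s)$ vanishes only on the critical line. If $H$ is the $L$-function of a primitive non-principal character, then $\int_1^X|\Delta|^2\ll X$. If $H$ is the $L$-function of a Hecke eigenform of level one which is a cusp form, then $\int_1^X|\Delta|^2\ll X^{3/2}$ by \cite{cn}.

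In degree greater than one, the frequencies may move by unbounded amounts.

\begin{corollary}\label{lfun}
Let $H(s)=\sum b_nn^{-s}$, with $b_1=1$, satisfy a functional equation of degree $d>1$, and suppose that $\sum_{n\le x}|b_n|^2\ll x^{1+\e}$ for every $\e>0$. Let $1=\mu_1<\mu_2<\cdots$ and $\mu_n=n+O(n^\alpha)$, where $0\le\alpha<\frac{d-1}{2d}$. Then $F(s)=\sum b_n\mu_n^{-s}$ either equals $H(s)$ or satisfies $S_F(\hf,T)\gg T$.
\end{corollary}

\subsection{The zeros of the Koshliakov zeta functions}

We shall see that $\zeta_p(s)$ is asymptotic to $\zeta(s,\hf)$. Its first coefficient lies in $(0,1)$, so Theorem \ref{rigid}(b) already disproves the Riemann hypothesis for $\zeta_p$ for every $p>0$. The particular equation for the $\lambda_j$ lets us say much more, and also reach $\omega_p$.

Let $\mathfrak g$ be the complex Gaussian analytic function on $\Re z>0$ with mean zero and covariance $\mathbb E\,\mathfrak g(z)\overline{\mathfrak g(z')}=1/(z+\overline{z'})$.

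\begin{theorem}\label{clt}
Fix $p>0$. Let $\delta\to0^+$ and $\delta\log T\to\infty$, and let $\tau$ be uniformly distributed on $[0,T]$. Then each of the random functions
\begin{equation*}
\sqrt\delta\,\zeta_p(\hf+\delta z+i\tau),\qquad 2\sqrt\delta\,\omega_p(\hf+\delta z+i\tau)
\end{equation*}
converges in distribution to $\mathfrak g(z)$, for the topology of locally uniform convergence in $\Re z>0$.
\end{theorem}

\begin{theorem}\label{zeros}
Fix $p>0$, and let $f$ be $\zeta_p$ or $\omega_p$.

\textup{(a)} If $\delta\to0^+$ and $\delta\log T\to\infty$, then
\begin{equation*}
N_f(\hf+\delta,T)\ge(1+o(1))\frac{T}{4\pi\delta}.
\end{equation*}
Consequently $N_f(\hf,T)\gg T\log T$.

\textup{(b)} The function $\Xi_p(t)$ changes sign $\gg T\log T$ times in $[0,T]$.
\end{theorem}

By Jensen's formula and Koshliakov's integral representation of $\zeta_p$ \cite[Section 2]{dg}, these functions have $O(T\log T)$ zeros in $|s|\le T$. The lower bounds therefore give positive proportions. The non-real zeros of $\eta_p$ are the mirror images of those of $\zeta_p$, so $\eta_p$ has $\gg T\log T$ zeros to the left of the line.

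\section{Proof of Theorem \ref{rigid} and associated results}\label{proofs}

We begin with three lemmas. Fix a smooth function $\psi:[0,\infty)\to[0,1]$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

\begin{lemma}\label{trunc}
Let $E(s)=\sum e_n\kappa_n^{-s}$ be a Dirichlet series. Suppose that, for some constants $\varrho$ and $c$, the function $R(x)=\sum_{\kappa_n\le x}e_n-\varrho x-c$ satisfies $\int_1^X|R|^2\ll X$. Then for $1\le X\le T$, uniformly for $\s$ in compact subsets of $(0,\infty)$,
\begin{equation*}
\Big\langle\Big|E(s)-\sum e_n\psi(\kappa_n/X)\kappa_n^{-s}\Big|^2\Big\rangle\ll T\int_X^\infty|R(x)|^2x^{-2\s-1}dx+\frac1T.
\end{equation*}
\end{lemma}

\begin{proof}
By partial summation, the difference on the left equals
\begin{equation*}
\frac{\varrho X^{1-s}}{1-s}\int_1^2\psi'(y)y^{1-s}dy
+\int_X^\infty R(x)\left\{s\left(1-\psi\left(\frac xX\right)\right)+\frac xX\psi'\left(\frac xX\right)\right\}\frac{dx}{x^{s+1}},
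\end{equation*}
first for large $\s$ and then for $\s>0$ by continuation. The first term is $O(1/T)$ by repeated integration by parts. Now apply Plancherel's theorem to the two parts of the second term.
\end{proof}

\begin{lemma}\label{reflect}
Let $F$ be asymptotic to $H$. Then $D=F-H$ is holomorphic and $F$ is regular in $\s>\theta$. There are $\hf<\s_1<\s_2<1-\theta$ such that the following hold uniformly for $\s_1\le\s\le\s_2$. In case \textup{(I)}, $\av{|F^*-G|^2}\ll T^{-\e}$ for some $\e>0$. In case \textup{(II)}, $\av{|F^*-G|^2}=o(1)$.

In case \textup{(II)} we also have $\av{|F|^2}\ll1$, locally uniformly in $\s>\hf$.
\end{lemma}

\begin{proof}
Redefine $\Delta(x)$ to be $A(x)-B(x)$ for $x<1$. Then $\Delta$ vanishes near $0$, and
\begin{equation*}
D(s)=c+s\int_0^\infty\Delta(x)x^{-s-1}dx.
\end{equation*}
The integral converges absolutely for $\s>\theta$, which proves the first assertion. By \eqref{fe}, $F^*-G=D^*+O(e^{-t})$.

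In case (I), Plancherel's theorem gives $\av{|D|^2}\ll T$ for $\s>\theta$. Hence $\av{|D^*|^2}\ll T^{1+d(1-2\s)}$ for $\s<1-\theta$. Any $\s_1<\s_2$ between $\hf+\frac1{2d}$ and $1-\theta$ will do.

In case (II), apply Lemma \ref{trunc} and \eqref{mv} to $D$ with $X=\e T$. For $\frac14\le\s\le\frac13$ this gives
\begin{equation*}
\av{|D|^2}\ll(\e T)^{1-2\s}+o(T^{1-2\s}),
\end{equation*}
with an implied constant independent of $\e$. As $\e$ is arbitrary, $\av{|D^*|^2}=o(1)$ for $\frac23\le\s\le\frac34$. Applying the same two results to $F$, with $X=T$, proves the last assertion.
\end{proof}

\begin{lemma}\label{local}
Let $\Omega_0\subset\Omega$ be concentric open discs, let $K\subset\Omega$ be compact, and let $\e>0$. There is a constant $C$ with the following property. Suppose that $f$ is holomorphic on $\overline\Omega$ with $n$ zeros in $\Omega$, that $\log|f|\le M$ on $\Omega$ where $M\ge0$, and that $\big|\log|f|\big|\le1$ on $\Omega_0$. Then, for every vertical segment $I\subset K$,
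\begin{equation*}
\int_I\left(\log\frac1{|f|}-\e M-C\right)^{+}dt\le Cn.
\end{equation*}
\end{lemma}

\begin{proof}
Let $b$ be the Blaschke product of $\Omega$ formed with the $n$ zeros. Let $h$ be a branch of $\log(f/b)$ with $|\Im h|\le\pi$ at the centre. Then $\Re h\le M$ on $\Omega$. The zeros lie outside $\Omega_0$, so $|\Re h|\ll1+n$ on a smaller concentric disc. The Borel--Carath\'eodory inequality now gives $h\ll1+n$ near the centre, and $h\ll M+1+n$ on compact subsets of $\Omega$. By the three circles theorem, $h\ll(1+n)^\alpha(M+1+n)^{1-\alpha}$ on $K$ for some $\alpha\in(0,1)$. Thus $|h|\le\e M+C(1+n)$ on $K$. It remains to note that $\int_I\log(1/|b|)\,dt\ll n$.
\end{proof}

Suppose that $F$ is regular in a half-plane containing the critical line. Divide $F$ by its first term and apply Lemma \ref{local} to discs centred far to the right. At height $\tau$ we have $M\ll\log\tau$, and $n\ll\log\tau$ by Jensen's formula. We obtain the standard bound
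\begin{equation}\label{logint}
\int_\tau^{\tau+1}\big|\log|F(\s+it)|\big|\,dt\ll\log\tau\qquad(\tau\to\infty),
\end{equation}
uniformly for bounded $\s\ge\hf$.

Next fix a smooth function $w$ of integral $1$ which is positive on $(\frac14,\frac34)$ and zero elsewhere, and put
\begin{equation*}
\mathcal M[u](\s)=\frac1T\int u(\s+it)\,w(t/T)\,dt.
\end{equation*}
We shall take for $u$ subharmonic functions of the form $\log\max(|f_1|,|f_2|)$ or $|f_1|$, with $f_1,f_2$ holomorphic. For these, $\mathcal M[u]$ is continuous. If $\int_{T/4}^{3T/4}|u|\,dt\le\Lambda T$ for all $\s$ in a fixed interval, then two integrations by parts in $t$ give
\begin{equation}\label{convex}
\mathcal M[u]''=\mathcal M[\nabla^2u]+O(\Lambda/T^2)
\end{equation}
in the sense of distributions. Since $\nabla^2u\ge0$, the function $\mathcal M[u]$ is within $O(\Lambda/T^2)$ of a convex function on that interval.

The following proposition is the main step. In it, $G$ is an arbitrary Dirichlet series.

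\begin{proposition}\label{dom}
Let $F$ and $G$ be Dirichlet series regular in a half-plane containing the critical line. Suppose that $S_F(\hf,T)=o(T)$ along a sequence of $T\to\infty$. Let $\hf<\s_1<\s_2$. Let $\Phi$ be holomorphic and polynomially bounded for $\hf\le\s\le\s_2$ and large $t$, with $|\Phi|\le|F|$ on $\s=\hf$. Assume that, uniformly for $\s_1\le\s\le\s_2$, either
\begin{itemize}
\item[(i)] $\av{|\Phi-G|^2}\ll T^{-\e_0}$ for some $\e_0>0$, or
\item[(ii)] $\av{|\Phi-G|^2}=o(1)$, and also $\av{|F|^2}\ll1$ locally uniformly in $\s>\hf$.
\end{itemize}
Let $r$ be $\mu_1$ divided by the first frequency of $G$. Then $r^{1/2-s}G(s)/F(s)$ is holomorphic and of modulus at most $1$ in $\s\ge\hf$.
\end{proposition}

\begin{proof}
Throughout the proof, $T$ runs through the given sequence. Put
\begin{equation*}
f=\frac{F}{a_1\mu_1^{-s}},\qquad g=\frac{r^{1/2-s}G}{a_1\mu_1^{-s}},\qquad\phi=\frac{r^{1/2-s}\Phi}{a_1\mu_1^{-s}}.
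\end{equation*}
Choose $\s_3>\s_2$ so large that, in $\s\ge\s_3$, the series $g$ converges absolutely and is bounded, and the terms of $f-1$ have total absolute value at most $\hf$. There $\log f$ is an absolutely convergent sum of multiples of $\kappa^{-s}$ with $\kappa\geq\mu_2/\mu_1$. So $\mathcal M[\log|f|]$ and its derivative are $o(1)$ for $\s\geq\s_3$. Integrating \eqref{convex} twice and using \eqref{logint}, we get
\begin{equation}\label{littlewood}
\mathcal M[\log|f|](\s)=\frac{2\pi}T\sum_{\beta>\s}(\beta-\s)\,w(\gamma/T)+o(1)=o(1),
\end{equation}
uniformly for $\s\ge\hf$.

\smallskip
\noindent\textit{Step 1: $\phi-g$ is negligible compared with $f$.} We claim that
\begin{equation}\label{negl}
\mathcal M\big[\log(1+|\phi-g|/|f|)\big](\s)=o(1)\qquad\text{uniformly for }\s_1\le\s\le\s_2.
\end{equation}
Let $\Omega$ be a disc with centre $\s_3+1$ which contains $\s_1$ and whose closure lies in $\s>\hf$. Let $I$ be a vertical segment with centre $\s$, of a small fixed length. Let $n(\tau)$ be the number of zeros of $f$ in $\Omega+i\tau$, and let $M(\tau)$ be the supremum of $\log^+|f|$ there. For every real $V$ we have
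\begin{equation*}
\log(1+|\phi-g|/|f|)\le(\log(1/|f|)-V)^++e^V|\phi-g|.
\end{equation*}
Hence Lemma \ref{local} gives
\begin{equation*}
\int_{I+i\tau}\log\left(1+\frac{|\phi-g|}{|f|}\right)dt\ll_\e n(\tau)+e^{\e M(\tau)}\int_{I+i\tau}|\phi-g|\,dt.
\end{equation*}
Average this over $T/5\le\tau\le4T/5$. The mean of $n(\tau)$ is $\ll S_F(\hf,T)/T=o(1)$. In case (i), $M(\tau)\ll\log T$, and the last term has mean $o(1)$ if $\e$ is small. In case (ii), take $\e=1$. Since $|f|^2$ is subharmonic, $e^{2M(\tau)}$ has bounded mean, and the Cauchy--Schwarz inequality applies. This proves \eqref{negl}.

\smallskip
\noindent\textit{Step 2: domination on average.} Put
\begin{equation*}
J(\s)=\mathcal M[\log\max(|f|,|\phi|)](\s),\qquad K(\s)=\mathcal M[\log\max(|f|,|g|)](\s).
\end{equation*}
By \eqref{logint} and \eqref{convex}, $J$ is convex up to $o(1)$ on $[\hf,\s_2]$, and $K$ is convex up to $o(1)$ on each fixed interval $[\s_1,R]$. By \eqref{littlewood}, both are at least $o(1)$, and $J(\hf)=o(1)$. By \eqref{negl}, $J=K+o(1)$ on $[\s_1,\s_2]$.

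The value $K(R)$ is bounded independently of $T$ and of $R\ge\s_3$. Using convexity on $[\s_1,R]$ with $R$ arbitrarily large, we see that $K(\s)\le K(\s_1)+o(1)$, uniformly for bounded $\s\ge\s_1$. Let $\alpha=(\s_1-\hf)/(\s_2-\hf)$. The convexity of $J$ now gives
\begin{equation*}
K(\s_1)=J(\s_1)+o(1)\le\alpha J(\s_2)+o(1)=\alpha K(\s_2)+o(1)\le\alpha K(\s_1)+o(1).
\end{equation*}
As $\alpha<1$, it follows that $K(\s_1)=o(1)$. Hence $K=o(1)$ on $[\s_1,R]$ and $J=o(1)$ on $[\hf,\s_2]$. Subtracting \eqref{littlewood}, we obtain, uniformly in the ranges shown,
\begin{equation}\label{meandom}
\begin{aligned}
\mathcal M[\log^+|\phi/f|](\s)&=o(1)\qquad(\hf\le\s\le\s_2),\\
\mathcal M[\log^+|g/f|](\s)&=o(1)\qquad(\s_1\le\s\le R).
\end{aligned}
\end{equation}

\noindent\textit{Step 3: domination everywhere.} Given finitely many positive numbers $\kappa$ and $\e>0$, the set of $\tau\in[T/3,2T/3]$ with $|\kappa^{i\tau}-1|<\e$ for all of them has measure $\gg T$, by almost periodicity. By \eqref{negl}, \eqref{meandom}, the hypothesis on the zeros and Markov's inequality, we can therefore choose $\tau_j\to\infty$ with the following properties. Here $f_j(s)=f(s+i\tau_j)$, and similarly for other functions.
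\begin{itemize}
\item We have $\kappa^{i\tau_j}\to1$ for every frequency $\kappa$ of $F$ and of $G$.
\item On each compact subset of $\s>\hf$, the function $f_j$ has no zeros for large $j$.
\item The translates by $i\tau_j$ of the three functions averaged in \eqref{negl} and \eqref{meandom} tend to $0$ in $L^1$ on bounded subsets of their respective closed strips.
\end{itemize}
By subharmonicity, $|\phi_j/f_j|\le1+o(1)$ locally uniformly in $\hf<\s<\s_2$, and $|g_j/f_j|\le1+o(1)$ locally uniformly in $\s>\s_1$. Pass to a subsequence along which both quotients converge. The limits agree on $\s_1<\s<\s_2$, by the third property. Together they define a holomorphic function of modulus at most $1$ on $\s>\hf$. By the first property it equals $g/f$ for $\s>\s_3$, and hence everywhere. Being meromorphic across $\s=\hf$ and bounded on the right, $g/f$ has no poles on that line either.
\end{proof}

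\begin{proof}[Proof of Theorem \textup{\ref{rigid}(b)}]
Suppose that $S_F(\hf,T)=o(T)$ along a sequence. By Lemma \ref{reflect}, Proposition \ref{dom} applies with $\Phi=F^*$ and with the series $G$ of \eqref{fe}. Thus
\begin{equation}\label{u}
u(s):=r^{1/2-s}G(s)/F(s)\quad\text{satisfies}\quad|u|\le1\quad(\s\ge\hf).
\end{equation}
In particular $|G^*|=|G|\le|F|$ on the critical line for large $t$. In view of \eqref{fe2}, we may apply the proposition again, with $G^*$ and $H$ in place of $\Phi$ and $G$. Writing $r_1=\mu_1/\nu_1$, we find that
\begin{equation}\label{v}
v(s):=r_1^{1/2-s}H(s)/F(s)\quad\text{satisfies}\quad|v|\le1\quad(\s\ge\hf).
\end{equation}

If $F$ and $H$ have the same first term, then $v=H/F$ tends to $1$ exponentially fast as $\s\to\infty$. A positive harmonic function in the half-plane is $\gg1/\s$ along the real axis as $\s\to\infty$, by Harnack's inequality. So the non-negative harmonic function $\Re(1-v)$ vanishes identically, and $F=H$.

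Suppose instead that $|a_1|\le|b_1|$ and that $H$ has a pole at $s_0$ with $\Re s_0>\hf$. Letting $\s\to\infty$ in \eqref{v} gives $\sqrt{r_1}\le|a_1/b_1|\le1$. Hence $|H/F|\le1$ in $\s>\hf$. Since $F-H$ is holomorphic at $s_0$, the quotient $H/F$ equals $1$ there. The maximum principle again gives $F=H$. In both cases we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{rigid}(a)}]
Suppose that $S_F(\s_0,T)=o(T)$ along a sequence. Then \eqref{u} and \eqref{v} hold, since their proofs did not use the additional hypotheses of (b). Put $\Theta=r^{1/2-s}F^*/F$. This function has modulus $1$ on the critical line.

Choose $\tau_j$ as in Step 3, for $\Phi=F^*$. We may also require that $\nu_n^{i\tau_j}\to1$ for every $n$, and that
\begin{equation}\label{mass}
\sum_{\beta>\s_0,\ |\gamma-\tau_j|\le1}|\beta-\hf|\to0.
\end{equation}
Step 3 shows that $\Theta_j\to u$ locally uniformly in $\hf<\s<\s_2$. We shall extend this convergence to a piece of the critical line.

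Let $U$ be a disc with centre $\hf$ and radius $\rho<\min(1,\hf-\s_0,\s_2-\hf)$, and let $U^+$ be its open right half. Form the Blaschke product $\prod(s-z)/(s-1+\bar z)$ over the zeros $z$ of $\Theta_j$ in $U^+$, and the corresponding product over its poles. Let $P_j$ be their quotient. By \eqref{mass}, the sum of $\Re z-\hf$ over all these points tends to $0$. Hence both products tend to $1$ locally uniformly in $\s>\hf$, and $\iint_{U^+}\big|\log|P_j|\big|\to0$. Since the products are bounded by $1$, Poisson's formula shows that they also tend to $1$ in measure on the vertical diameter of $U$.

By reflection, $\Psi_j=\Theta_j/P_j$ has no zeros or poles in $U$. The harmonic function $h_j=\log|\Psi_j|$ is odd with respect to the critical line, and $\iint_{U^+}h_j^+\to0$. So there is a semicircle $C_j\subset U^+$, with centre $\hf$ and radius greater than $\rho/2$, on which $\int_{C_j}h_j^+\to0$. Poisson's formula for an odd function reads
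\begin{equation*}
h_j(s)=\int_{C_j}k_j(s,z)h_j(z)\,|dz|,\qquad k_j(s,z)\asymp(\s-\hf)(\Re z-\hf),
\end{equation*}
for $|s-\hf|\le\rho/4$ and $\s>\hf$. Evaluating it at one point where $u\ne0$, we see that $\int_{C_j}(\Re z-\hf)|h_j(z)|\,|dz|$ is bounded. Hence the $h_j$ are uniformly bounded on $|s-\hf|\le\rho/4$. By Vitali's theorem, $\Psi_j\to u$ uniformly on the segment $I=\{\hf+it:|t|\le\rho/8\}$. It follows that $|u|=1$ on $I$, and that $\Theta_j\to u$ in measure on $I$.

The translates $u_j$ and $v_j$ are bounded by $1$ and converge to $u$ and $v$ for large $\s$. So they converge throughout $\s>\hf$, and their boundary values converge weak-$*$ in $L^\infty$. As $|u|=1$ on $I$, this forces $u_j\to u$ in $L^2(I)$. Thus $\Theta_j-u_j\to0$ in measure on $I$. On the critical line, by \eqref{fe2},
\begin{equation*}
|\Theta-u|=\frac{|F^*-G|}{|F|}=\frac{|F-G^*|}{|F|}=\left|1-\frac HF\right|+O\left(\frac{e^{-t/2}}{|F|}\right).
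\end{equation*}
By \eqref{logint}, the error term tends to $0$ in measure on $I+i\tau_j$. So the bounded functions $(H/F)_j$ tend to $1$ in measure on $I$. Their weak-$*$ limit is $H/F$. Therefore $H=F$ on $I$, and so identically, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{converse}}]
Let $\mu_n-n\to\alpha$. Choose $a\in(0,1]$ with $a\equiv\alpha\pmod1$, and let $H(s)=\zeta(s,a)$. Then $A(x)-B(x)$ is bounded, and it equals $a-\alpha-1$ outside a set of $x$ of density zero. So condition (II) holds. Also $a_1=b_1=1$, and $H$ has a pole at $s=1$. If $F\ne H$, Theorem \ref{rigid}(b) applies. If $F=H$ and $a\ne\hf,1$, the theorem of Davenport--Heilbronn and Cassels applies. The two remaining series are $\zeta(s,1)=\zeta(s)$ and $\zeta(s,\hf)=(2^s-1)\zeta(s)$.
\end{proof}

\begin{proof}[Proof of Corollaries \textup{\ref{spectral}} and \textup{\ref{lfun}}]
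The eigenvalues $E_n$ are simple, and it is classical that $\sqrt{E_n}-n$ converges. Likewise $j_{\nu,n}/\pi-n\to\frac\nu2-\frac14$, and this limit is $0$ or $-\hf$ only when $\nu=\pm\hf$. So Corollary \ref{spectral} follows from Theorem \ref{converse}.

In Corollary \ref{lfun}, the Cauchy--Schwarz inequality gives
\begin{equation*}
|A(x)-B(x)|^2\ll x^\alpha\sum_{|n-x|\ll x^\alpha}|b_n|^2.
\end{equation*}
Hence $\int_1^X|A-B|^2\ll X^{1+2\alpha+\e}$. This is condition (I), and Theorem \ref{rigid}(b) applies.
\end{proof}

\section{Proof of Theorem \ref{clt} and associated results}

Let $\lambda(x)$ be the inverse of the increasing function $\ell\mapsto\ell+\frac1\pi\arctan(\ell/p)$ on $(0,\infty)$. Then $\lambda_j=\lambda(j)$. In particular $j-\hf<\lambda_j<j$ and $\lambda_j=j-\hf+O(1/j)$. We first show that the $\lambda_j$ satisfy few multiplicative relations, even approximately.

\begin{lemma}\label{count}
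Let $e_1,\dots,e_m$ be non-zero integers. There is a constant $C$ such that, for $J\ge2$, the number of $m$-tuples of distinct positive integers $j_1,\dots,j_m\le J$ with
\begin{equation*}
|e_1\log\lambda_{j_1}+\dots+e_m\log\lambda_{j_m}|\le J^{-C}
\end{equation*}
is $O(J^{1/4})$.
\end{lemma}

\begin{proof}
Let $\varphi(x)=\prod_k\lambda(x_k)^{e_k}-1$, and let $X$ be the zero set of $\varphi$ in $[1,\infty)^m$. It is closed and definable in $\mathbb R_{\mathrm{an}}$. We claim that every point of $X^{\mathrm{alg}}$ has two equal coordinates.

Otherwise $X$ contains a non-constant analytic arc whose coordinates $x_k(u)$ are distinct algebraic functions of $u$. Discard the constant coordinates. The remaining functions $\ell_k=\lambda(x_k(u))$ are positive, distinct and non-constant, and $\prod\ell_k^{e_k}$ is constant. Put
\begin{equation*}
y_k=2\pi i(x_k-\ell_k)=2i\arctan(\ell_k/p),\qquad\text{so that}\qquad\ell_k=ip\,\frac{1-e^{y_k}}{1+e^{y_k}}.
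\end{equation*}
Let $v_1,\dots,v_r$ be integer combinations of the $y_k$ which form a basis of the group they generate modulo constants. Write $E=(e^{v_1},\dots,e^{v_r})$. Then $e^{y_k}=c_kE^{n_k}$ with $c_k\ne0$ and $n_k\in\mathbb Z^r\setminus\{0\}$. Thus $\ell_k\in\mathbb C(E)$, and $v_1,\dots,v_r$ are algebraic over $\mathbb C(u,E)$. By Ax's theorem, $u,e^{v_1},\dots,e^{v_r}$ are algebraically independent.

Suppose that $n_k=an_l$ with $k\ne l$ and $a\in\mathbb Q^{\times}$. Then $y_k-ay_l$ is constant. So $\ell_k-a\ell_l$ lies in $\mathbb C(E)$ and is algebraic over $\mathbb C(u)$, and hence it is constant too. Differentiating these two relations gives
\begin{equation*}
\frac{\ell_k'}{p^2+\ell_k^2}=\frac{a\ell_l'}{p^2+\ell_l^2},\qquad\ell_k'=a\ell_l'.
\end{equation*}
This implies $\ell_k=\ell_l$, which is false. So no two of the $n_k$ are proportional. The Laurent polynomials $1\pm c_kE^{n_k}$ are then pairwise coprime non-units, and $\prod\ell_k^{e_k}$ cannot be constant. This proves the claim.

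Take $\e=\frac14$ in Habegger's theorem, and fix an integer $\ell\ge1/\alpha$. Consider the minimum of $1$ and the values $|\varphi(x)|$ at the points $x\in[1,J]^m$ at distance at least $J^{-\ell}$ from $X$. This is a definable function of $J$, and it is positive by compactness. Since $\mathbb R_{\mathrm{an}}$ is polynomially bounded, it exceeds $2J^{-C}$ for some $C$ and all large $J$. The tuples in the lemma are therefore at distance less than $J^{-\ell}$ from $X$. By the claim, they are at distance at least $\hf\geq J^{-\alpha\ell}$ from $X^{\mathrm{alg}}$. Habegger's theorem completes the proof.
\end{proof}

We next record two approximations. Let $a_j$ denote the coefficients in \eqref{zp}, so that $0<a_j<1$ and $a_j=1+O(j^{-2})$. Write $s=\hf+x+it$. Lemma \ref{trunc} with $X=T$ gives
\begin{equation}\label{app1}
\Big\langle\Big|\zeta_p(s)-\sum_ja_j\psi(\lambda_j/T)\lambda_j^{-s}\Big|^2\Big\rangle\ll1\qquad(0\le x\le\tfrac14).
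\end{equation}
Now let $H(s)=\zeta(s,\hf)$ and $D=\zeta_p-H$. With $c=\sum(a_j-1)$, the function $\Delta(y)$ is $O(1)$ on the intervals $[j-\hf,\lambda_j]$ and $O(1/y)$ elsewhere. Hence $\int_X^{2X}|\Delta|^2\ll1$, and $\zeta_p$ is asymptotic to $H$. Lemma \ref{trunc} with $X=\sqrt T$, together with \eqref{mv}, gives $\av{|D(\hf-x+it)|^2}\ll T^x/x$. Since $\eta_p=H^*+D^*$ and $H^*(s)=(2^{1-s}-1)\zeta(s)$, we obtain
\begin{equation}\label{app2}
\av{|\eta_p(s)-(2^{1-s}-1)\zeta(s)|^2}\ll T^{-x}/x\qquad(0<x\le\tfrac14).
\end{equation}

\begin{proof}[Proof of Theorem \textup{\ref{clt}}]
By dyadic subdivision we may take $\tau$ uniform on $[T/2,T]$. Put
\begin{equation*}
N=\exp\sqrt{\delta^{-1}\log T},\qquad P(s)=\sum_{j\le N}a_j\lambda_j^{-s}.
\end{equation*}
Then $\delta\log N\to\infty$ and $N=T^{o(1)}$. Let $x\asymp\delta$. By \eqref{app1} and \eqref{mv},
\begin{equation*}
\av{|\zeta_p-P|^2}\ll1+N^{-2x}/x=o(1/\delta).
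\end{equation*}
Let $Q(s)=\sum_{n\le N}d_{1/2}(n)n^{-s}$, where the $d_{1/2}(n)$ are the coefficients of $\zeta(s)^{1/2}$. The coefficients of $Q^2$ equal $1$ for $n\le N$ and lie in $[0,1]$ afterwards. So the same argument gives $\av{|\zeta-Q^2|^2}=o(1/\delta)$. Moreover
\begin{equation*}
\av{|Q|^2}\ll\sum_nd_{1/2}(n)^2n^{-1-2x}\ll\delta^{-1/4}.
\end{equation*}
With \eqref{app2}, this shows that $\av{|\eta_p|}=o(\delta^{-1/2})$. By subharmonicity, $\sqrt\delta(\zeta_p-P)$ and $\sqrt\delta\,\eta_p$, evaluated at $\hf+\delta z+i\tau$, tend to $0$ in probability, locally uniformly in $z$.

It therefore suffices to treat $\sqrt\delta\,P(\hf+\delta z+i\tau)$. Its second moment is locally bounded by \eqref{mv}, so the family is tight. Any fixed linear combination of its values has the form
\begin{equation*}
Y=\sqrt\delta\sum_h\alpha_hP(\hf+\delta z_h+i\tau)=\sum_{j\le N}c_j\lambda_j^{-i\tau},
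\end{equation*}
where
\begin{equation*}
c_j\ll\sqrt{\delta/j},\qquad\sum_{j\le N}|c_j|^2\to V:=\sum_{h,h'}\frac{\alpha_h\overline{\alpha_{h'}}}{z_h+\overline{z_{h'}}}.
\end{equation*}
We show that $\mathbb E\,Y^k\overline Y^{\,l}$ tends to $k!\,V^k$ if $k=l$, and to $0$ otherwise. These are the moments of the corresponding combination of values of $\mathfrak g$, so the theorem will follow.

Expand the product. Each term contains a factor $\mathbb E\,e^{-i\tau L}$, where $L$ is a signed sum of $k+l$ of the numbers $\log\lambda_j$. The terms with $|L|>T^{-1/2}$ contribute $O(N^{k+l}T^{-1/2})=o(1)$. In each remaining term, remove pairs of equal indices, one from $Y^k$ and one from $\overline Y^{\,l}$, for as long as possible.

The terms in which nothing is left occur only for $k=l$. They contribute $k!\,V^k+o(1)$, because $\max|c_j|\to0$.

In the other terms, the surviving indices give $L=\sum e_h\log\lambda_{j_h}$, with distinct $j_h$ and with one of finitely many vectors of non-zero integers $e_h$. For large $T$ we have $T^{-1/2}\le(2N)^{-C}$. So for $2\leq J\le2N$, Lemma \ref{count} shows that there are $O(J^{1/4})$ choices with $J/2\le\max j_h\le J$. Each has weight $O(\sqrt{\delta/J})$, and summing over the removed pairs gives a bounded factor. Summing over dyadic $J$, we find that these terms contribute $O(\sqrt\delta)$.
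\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{zeros}}]
(a) By the Edelman--Kostlan formula \cite[Section 2.4]{hkpv}, the expected density of the zeros of $\mathfrak g$ is
\begin{equation*}
\frac1{4\pi}\nabla^2\log\mathbb E|\mathfrak g(z)|^2=\frac1{4\pi(\Re z)^2}.
\end{equation*}
By Hurwitz's theorem, the number of zeros in the rectangle $1<\Re z<R$, $0<\Im z<1$ is lower semicontinuous at every non-zero function. Theorem \ref{clt} and Fatou's lemma show that its expectation for $f(\hf+\delta z+i\tau)$ is at least $(1-1/R)/(4\pi)+o(1)$. Each zero of $f$ is counted for a set of $\tau$ of measure at most $\delta$, so this expectation is at most $\delta N_f(\hf+\delta,T+1)/T$. Letting $R\to\infty$ proves the first assertion. It follows that $N_f(\hf+\delta,T)\ge T/(8\pi\delta)$ once $1/\delta$ and $\delta\log T$ both exceed some constant. Taking $\delta$ to be a large multiple of $1/\log T$ proves the second.

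(b) Let $L=\log T$, and write $\chi(\hf+it)=e^{-2i\vartheta(t)}$ as usual. The real function
\begin{equation*}
Z(t)=e^{i\vartheta(t)}\omega_p(\hf+it)=\Re\big(e^{i\vartheta(t)}\zeta_p(\hf+it)\big)
\end{equation*}
has the same sign changes as $\Xi_p(t)$. By \eqref{app1} and \eqref{mv}, $\av{Z^2}\leq\av{|\zeta_p(\hf+it)|^2}\ll L$.

We also need a lower bound. Let $\delta$ be a sufficiently large fixed multiple of $1/L$. The proof of Theorem \ref{clt}, applied on $[T/3,2T/3]$, gives $\mathcal M[|\omega_p|](\hf+\delta)\gg\sqrt L$. By \eqref{app1} and \eqref{app2}, $\mathcal M[|\omega_p|](\frac34)\ll1$. Also $\omega_p\ll t$ for $\hf\le\s\le\frac34$, by the proof of Lemma \ref{reflect}. The convexity in \eqref{convex} therefore yields $\mathcal M[|\omega_p|](\hf)\gg\sqrt L$.

Let $h=K/L$, where $K$ is a large constant, and put
\begin{equation*}
I_1(t)=\Big|\int_t^{t+h}Z(y)\,dy\Big|,\qquad I_2(t)=\int_t^{t+h}|Z(y)|\,dy.
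\end{equation*}
In what follows, means are over $T/5\le t\le4T/5$, the number $T$ is large in terms of $K$, and the implied constants do not depend on $K$. The bounds above show that $I_2$ has mean $\gg h\sqrt L$ and mean square $\ll h^2L$. For $0\le y\le h$ we have $\vartheta(t+y)=\vartheta(t)+yL/2+O(h)$. Hence \eqref{app1} and \eqref{mv} show that the mean square of $I_1$ is
\begin{equation*}
\ll\sum_{\lambda_j\le2T}\frac1j\min\left(h^2,\frac1{|L/2-\log\lambda_j|^2}\right)+h^2+h^4L\ll h.
\end{equation*}
Since $h\sqrt L=\sqrt{Kh}$, the mean of $I_2-I_1$ is $\gg h\sqrt L$ when $K$ is large enough. By the Cauchy--Schwarz inequality, $I_2(t)>I_1(t)$ on a set of measure $\gg T$. For each such $t$, the function $Z$ changes sign in $(t,t+h)$. This gives $\gg T/h$ sign changes, as required.
\end{proof}

\section{Concluding remarks}

We end with three questions that our methods do not settle.

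1. The convergence of $\mu_n-n$ in Theorem \ref{converse} cannot simply be replaced by boundedness. Arrange the odd multiples of $\frac7{12}$ and the multiples of $7$ in increasing order. Then $|\mu_n-n|\le\frac5{12}$, and
\begin{equation*}
\sum\mu_n^{-s}=7^{-s}(12^s-6^s+1)\zeta(s).
\end{equation*}
Since $\sqrt{12}-\sqrt6>1$, this has no zeros in $\s>\hf$ if the Riemann hypothesis holds. Is there an $\e>0$ such that $\sup|\mu_n-n|\le\e$, together with the absence of zeros in $\s>\hf$, forces $\mu_n=n$? Corollary \ref{lfun} answers the corresponding question in every degree greater than one, when the first frequency is kept fixed.

2. Theorem \ref{converse} does not say that the zeros stay at a fixed distance from the line. Does every series in it, apart from the two exceptions, satisfy $N_F(\s,T)\gg T$ for some $\s>\hf$? Theorem \ref{zeros}(a) shows that $\zeta_p$ and $\omega_p$ do.

3. The proportions in Theorem \ref{zeros} depend on $p$ and are not explicit, because the exponent $C$ in Lemma \ref{count} is not. It would be interesting to determine them for every $p$. This seems to require a version of Theorem \ref{clt} in which $\delta\log T$ stays bounded.

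\end{document}
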